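\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\U}{\mathcal{U}_{T,C,M}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}\newtheorem{remark}{Remark}

\title{\bfseries Optimal {\itshape Wolbachia} releases by separation of variables, a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A limited stock of {\itshape Wolbachia}-infected mosquitoes is to be released at a bounded rate, so as to maximize the infected proportion of a population at a prescribed time. For a scalar bistable model, Almeida, Privat, Strugarek and Vauchelet showed that the stock should be released in one block at the maximal rate. The block comes first if the stock suffices to pass the invasion threshold, and last if the threshold is out of reach.

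We give a short proof of their theorem, including uniqueness and the critical case. It consists in integrating two pointwise inequalities, valid for every admissible control, and reading off the cases of equality. It needs no compactness argument, no adjoint state and no study of singular arcs or switching times.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Some strains of the bacterium {\itshape Wolbachia} hinder the transmission of dengue by {\itshape Aedes} mosquitoes \cite{Walker}. The infection passes from mother to offspring, and matings between infected males and uninfected females are largely sterile. Infected mosquitoes therefore have a reproductive advantage when they are common, while the fitness cost of the infection dominates when they are rare. This leads to bistable models for the infected proportion \cite{BT}, and to the idea of replacing a wild population by pushing that proportion past a threshold $\theta$.

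Starting from a system for two competing populations, Almeida, Privat, Strugarek and Vauchelet \cite{APSV} obtained, in the limit of large birth rates, the equation
\begin{equation}\label{eq:p}
p'=f(p)+u\,g(p)\quad\text{on }(0,T),\qquad p(0)=0.
\end{equation}
Here $p(t)$ is the infected proportion and the control $u(t)$ is the release rate. The rate may not exceed $M$, and the total release may not exceed $C$. The question is the following.
\begin{center}
{\sl At which times should the stock be spent to make $p(T)$ as large as possible?}
\end{center}

The main theorem of \cite{APSV} answers it completely. Its proof first obtains a minimizer by compactness and $\Gamma$-convergence. An adjoint state and a Lagrange multiplier then give first order conditions, from which singular arcs are excluded. Finally, bang-bang controls are compared by induction over their switching times, with the help of a primitive of $1/(f+Mg)$.

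Several neighboring problems have been studied since. Almeida, Bellver Arnau, Duprez and Privat \cite{ABDP} use the Pontryagin maximum principle to find the cheapest releases reaching $\theta$, with or without a cost for time. Criteria combining the cost with the duration or with the final proportion are considered in \cite{ABP}, and impulsive releases in a periodic environment in \cite{NNV}.

\bigskip

Let us outline our argument. Write $F=f+Mg$, and let $a$ be the level reached from $0$ by releasing the whole stock at rate $M$. The velocity in \eqref{eq:p} is a convex combination of the two extreme velocities:
\begin{equation}\label{eq:convex}
p'=\frac uM\,F(p)+\Big(1-\frac uM\Big)f(p).
\end{equation}
If $a\leq\theta$, we discard the last term, which is nonpositive below $a$, and find that only single blocks can reach $a$. If $a>\theta$, we set $c=f(a)/g(a)$ and bound the right-hand side by $(c+u)V(p)$, where $V=\max\{F/(c+M),f/c\}$. In both cases the variables separate, and one integration gives the optimal value together with all the optimal controls.

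The statement we prove is that of \cite{APSV}, and the use of a primitive of $1/F$ also comes from there. For $a=\theta$, our Lemma~\ref{lem:below} is essentially \cite[Theorem~1]{ABDP}. Certifying optimality by integrating a pointwise inequality is the classical method of verification functions \cite{Krotov}. It is related to the clock form method \cite{Miele}, which is applied under an $L^1$ budget in \cite{MR}. Our contribution is to apply the primitive of $1/F$ directly to arbitrary controls, and to exhibit the function $V$ that settles the case $a>\theta$. To our knowledge, the theorem has not been proved in this way before. None of the cited results is used in the proof.

\bigskip

Section~\ref{sec:setting} states the control problem and describes the candidate releases. The theorem is stated and proved in Section~\ref{sec:analysis}, and Section~\ref{sec:conclusion} discusses its scope.

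\section{Setting up the optimal control problem}\label{sec:setting}

\subsection{On the dynamics}

The model of \cite{APSV} involves normalized birth rates $b_1^0,b_2^0>0$, death rates $d_1,d_2>0$, a carrying capacity $K>0$ and an incompatibility rate $s_h\in(0,1]$. They are assumed to satisfy
\[
1-s_h<\xi<1,\qquad\text{where }\xi=\frac{d_1b_2^0}{d_2b_1^0},
\]
so that $\theta=(1-\xi)/s_h$ lies in $(0,1)$. With $D(x)=b_1^0(1-x)(1-s_hx)+b_2^0x$, which is positive on $[0,1]$, the nonlinearities are
\begin{equation}\label{eq:fg}
f(x)=x(1-x)\,\frac{d_1b_2^0-d_2b_1^0(1-s_hx)}{D(x)},\qquad
g(x)=\frac{b_1^0(1-x)(1-s_hx)}{K\,D(x)}.
\end{equation}
We shall use only three properties of these functions:
\begin{itemize}
\item[(H1)] $f$ and $g$ are $C^1$ on $[0,1]$, $g>0$ on $[0,1)$ and $g(1)=0$;
\item[(H2)] $f(0)=f(\theta)=f(1)=0$, $f<0$ on $(0,\theta)$ and $f>0$ on $(\theta,1)$;
\item[(H3)] $f/g$ is strictly increasing on $(\theta,1)$.
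\end{itemize}
All three can be read from \eqref{eq:fg} and the factorization
\[
\frac{f(x)}{g(x)}=Kd_2s_h\cdot x\cdot(x-\theta)\cdot\frac1{1-s_hx},\qquad 0\leq x<1,
\]
whose last three factors are positive and increasing on $(\theta,1)$.

\subsection{Admissible releases and cost}

Fix $T,C,M>0$ with $T>C/M$, and let
\[
\U=\Big\{u\in L^\infty(0,T):\ 0\leq u\leq M\text{ a.e.},\ \int_0^Tu\,dt\leq C\Big\}.
\]
Controls that agree almost everywhere are identified. For $u\in\U$, equation \eqref{eq:p} has a unique Lipschitz solution $p$. It takes values in $[0,1)$, since the constant $0$ is a subsolution and the constant $1$ is a solution. We study the problem
\begin{equation}\label{prob}\tag{$\mathcal P$}
\boxed{\inf_{u\in\U}J(u),\qquad J(u)=(1-p(T))^2,}
\end{equation}
which amounts to maximizing $p(T)$. This is Problem $(\mathcal P_{\text{reduced}})$ of \cite{APSV}. The functional $J^0$ of that paper is defined with an extra factor $K^2$. This factor does not affect the minimizers, and it is omitted from the optimal values stated there and here.

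\subsection{Releases in one block}\label{sec:blocks}

Set $\tau=C/M$ and $F=f+Mg$. Let $P$ solve $P'=F(P)$ with $P(0)=0$, and put
\[
a=P(\tau).
\]
We call {\itshape blocks} the admissible controls
\[
u_\lambda=M\ind_{[\lambda,\lambda+\tau]},\qquad 0\leq\lambda\leq T-\tau.
\]
The trajectory $p_\lambda$ of $u_\lambda$ rests at $0$ until time $\lambda$, and then follows $P(\cdot-\lambda)$ until it reaches $a$ at time $\lambda+\tau$. From then on it solves $p'=f(p)$. By (H2), it is then strictly decreasing if $a<\theta$, constant if $a=\theta$, and strictly increasing if $a>\theta$.

To express these three cases in terms of the data, define
\[
m^*=\max_{[0,\theta]}\Big(-\frac fg\Big)\qquad\text{and, for }M>m^*,\qquad
C^*(M)=\int_0^\theta\frac{M\,dx}{f(x)+Mg(x)}.
\]

\begin{lemma}\label{lem:a}
The function $P$ is strictly increasing, $F>0$ on $[0,a]$, and
\begin{equation}\label{eq:a}
\int_0^a\frac{M\,dx}{F(x)}=C.
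\end{equation}
If $M\leq m^*$, then $a<\theta$. If $M>m^*$, then $a-\theta$ has the sign of $C-C^*(M)$.
\end{lemma}

\begin{proof}
We have $F(0)>0$, and by uniqueness $P$ never reaches a zero of $F$. Hence $P'=F(P)>0$, and integrating $MP'/F(P)=M$ over $(0,\tau)$ gives \eqref{eq:a}. If $M\leq m^*$, then $F\leq0$ at some point of $[0,\theta]$, and this point must lie beyond $a$. If $M>m^*$, then $F>0$ on $[0,\theta]$ as well, and $C-C^*(M)=\int_\theta^aM\,dx/F(x)$.
\end{proof}

\section{Solution of Problem \texorpdfstring{\eqref{prob}}{(P)}}\label{sec:analysis}

\begin{theorem}[{\cite[Theorem 1]{APSV}}]\label{thm}
Let $f$ and $g$ be given by \eqref{eq:fg}, or more generally satisfy {\upshape(H1)--(H3)}, and let $T,C,M>0$ with $T>C/M$. Problem \eqref{prob} has a solution. Every solution $u^*$ takes only the values $0$ and $M$ and satisfies $\int_0^Tu^*\,dt=C$.

For $M\leq m^*$, the only solution is $M\ind_{[T-C/M,T]}$. For $M>m^*$, there are three cases:
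\begin{itemize}
\item if $C<C^*(M)$, the only solution is $u^*=M\ind_{[T-C/M,T]}$, and $J(u^*)>(1-\theta)^2$;
\item if $C>C^*(M)$, the only solution is $u^*=M\ind_{[0,C/M]}$, and $J(u^*)<(1-\theta)^2$;
\item if $C=C^*(M)$, the solutions are exactly the controls $M\ind_{[\lambda,\lambda+C/M]}$ with $0\leq\lambda\leq T-C/M$, and the minimum is $(1-\theta)^2$.
\end{itemize}
\end{theorem}

\paragraph{Interpretation.} Below the threshold, waiting erodes what has been gained, so the release should be uninterrupted and late. Above the threshold, waiting helps, so the release should be early.

\medskip

The theorem follows from one lemma for each side of the threshold. Both use the chain rule $\int_s^t\varphi(p)\,p'=\int_{p(s)}^{p(t)}\varphi$, which holds for continuous $\varphi$ and Lipschitz $p$, whether or not $p$ is monotone.

\begin{lemma}\label{lem:below}
Assume that $a\leq\theta$. If the trajectory $p$ of a control $u\in\U$ reaches the level $a$, then $u$ is a block.
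\end{lemma}

\begin{proof}
Let $\sigma$ be the first time at which $p=a$, and let $\lambda$ be the last time before $\sigma$ at which $p=0$. On $(\lambda,\sigma)$ we have $0<p<a\leq\theta$, and so $f(p)<0<F(p)$. Multiply \eqref{eq:convex} by $M/F(p)$ and integrate. By \eqref{eq:a},
\[
C=\int_\lambda^\sigma\frac{Mp'}{F(p)}\,dt
=\int_\lambda^\sigma u\,dt+\int_\lambda^\sigma(M-u)\frac{f(p)}{F(p)}\,dt
\leq\int_\lambda^\sigma u\,dt\leq C.
\]
Both inequalities are therefore equalities. The first forces $u=M$ a.e.\ on $(\lambda,\sigma)$. The second then gives $\sigma-\lambda=\tau$ and $u=0$ a.e.\ elsewhere.
\end{proof}

\begin{lemma}\label{lem:above}
Assume that $a>\theta$. For every $u\in\U$, one has $p(T)\leq p_0(T)$, with equality only if $u=u_0$.
\end{lemma}

\begin{proof}
Let $c=f(a)/g(a)>0$, and define on $[0,1)$
\[
V=\max\Big\{\frac F{c+M},\,\frac fc\Big\}.
\]
By (H2) and (H3), the difference
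\[
\frac F{c+M}-\frac fc=\frac{Mg}{c(c+M)}\Big(c-\frac fg\Big)
\]
is positive on $[0,a)$ and negative on $(a,1)$. Thus $V=F/(c+M)$ on $[0,a]$ and $V=f/c$ on $[a,1)$. In particular, $V$ is continuous and positive.

Inserting $F\leq(c+M)V$ and $f\leq cV$ into \eqref{eq:convex} gives
\begin{equation}\label{eq:speed}
p'\leq(c+u)\,V(p)\quad\text{a.e.}
\end{equation}
Dividing by $V(p)$ and integrating, we obtain
\begin{equation}\label{eq:bound}
\int_0^{p(T)}\frac{dx}{V(x)}\leq cT+\int_0^Tu\,dt\leq cT+C.
\end{equation}
The control $u_0$ equals $M$ while $p_0<a$, equals $0$ while $p_0>a$, and has integral $C$. It therefore gives equality in \eqref{eq:speed} and throughout \eqref{eq:bound}. Since $V>0$, it follows that $p(T)\leq p_0(T)$.

Suppose now that $p(T)=p_0(T)$. Then \eqref{eq:speed} is an equality a.e. As $f<cV$ on $[0,a)$, this forces $u=M$ a.e.\ on $\{p<a\}$. So $p$ coincides with $P$ until it first reaches $a$, which happens at time $\tau$. The stock is then exhausted, and $u=u_0$.
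\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By Lemma~\ref{lem:a}, it suffices to distinguish cases according to the position of $a$. We use the description of $p_\lambda$ given in Section~\ref{sec:blocks}.
\begin{itemize}
\item {\itshape Case $a<\theta$, that is, $M\leq m^*$, or $M>m^*$ and $C<C^*(M)$.} By Lemma~\ref{lem:below}, a control which is not a block gives $p(T)<a$. So does a block ending before $T$, whereas $u_{T-\tau}$ gives $p(T)=a$. Hence $u_{T-\tau}$ is the only solution, and the minimum is $(1-a)^2>(1-\theta)^2$.
\item {\itshape Case $a=\theta$, that is, $M>m^*$ and $C=C^*(M)$.} Every block gives $p(T)=\theta$, and by Lemma~\ref{lem:below} every other control gives $p(T)<\theta$.
\item {\itshape Case $a>\theta$, that is, $M>m^*$ and $C>C^*(M)$.} By Lemma~\ref{lem:above}, $u_0$ is the only solution. Moreover $p_0(T)>a>\theta$, so $J(u_0)<(1-\theta)^2$.
\end{itemize}
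In each case solutions exist and are blocks, so they are bang-bang with integral $C$.
\end{proof}

\begin{remark}
The function $V$ has a simple meaning. Charge $1$ for each released individual and $c$ for each unit of time, so that at most $cT+C$ can be spent. Then
\[
V(x)=\max_{0\leq v\leq M}\frac{f(x)+vg(x)}{c+v}
\]
is the best progress per unit of expense at the level $x$. The price $c$ is chosen so that the best rate changes from $M$ to $0$ at the level $a$, where the early block runs out of stock.
\end{remark}

\begin{remark}
The proof in \cite{APSV} relies on $f/g$ having exactly one critical point in $(0,1)$. Here only the sign of $f/g$ matters on $(0,\theta)$. Assumption (H3) serves only in Lemma~\ref{lem:above}, to ensure that $f/g$ crosses the value $c$ at $a$ and nowhere else.
\end{remark}

\section{Conclusion}\label{sec:conclusion}

The optimal releases for \eqref{prob} are the cases of equality in two integrated forms of \eqref{eq:convex}. We end with two comments on the scope of the result, which play no part in its proof.

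\paragraph{Other initial data.} Lemma~\ref{lem:below} uses the condition $p(0)=0$, and this condition matters. A footnote following the theorem in the arXiv version of \cite{APSV} asserts that a late release is optimal for any initial value when $\theta$ is out of reach. This extension fails for the following reason.

For the functions \eqref{eq:fg}, the ratio $h=f/g$ satisfies $h'>0$ on some interval $I=(\theta-\delta,\theta)$. Take $p(0)\in I$, then $T$ so small that no trajectory leaves $I$, and $C<MT$. Let $G$ be a primitive of $1/g$, so that $(G\circ p)'=h(p)+u$. The difference $z$ between the values of $G\circ p$ for the early and late blocks solves $z'=kz+u_0-u_{T-\tau}$ with $z(0)=0$, where $k(t)>0$ is a difference quotient of $h\circ G^{-1}$. Therefore
\[
z(T)=\int_0^Te^{\int_t^Tk}\,\big(u_0(t)-u_{T-\tau}(t)\big)\,dt>0,
\]
because the exponential weight is strictly decreasing in $t$. The early block is thus strictly better than the late one.

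\paragraph{The two-population model.} Our argument depends on the state being scalar. It does not describe the optimal releases for finite birth rates, where the simulations of \cite{APSV} suggest that they need not be bang-bang.

\end{document}
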